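\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Compactly supported shearlets]
{The discrete Calder\'on formula fails for compactly supported shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are no compactly supported tight shearlet frames in the plane. More generally, two shearlet systems with finitely many compactly supported, piecewise continuous generators are never dual frames. This holds for full and for cone-adapted systems, with arbitrary sampling constants. The obstruction is sharp in the Gelfand-Shilov scale: for $\rho_1>1$, tight shearlet frames with generators supported in a strip exist in $\mathcal S^{\rho_1}_{\rho_2}$ exactly when $\rho_2>1$. The same method shows that a non-zero generator of a tight wavelet frame cannot be both smooth and exponentially decaying.
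\end{abstract}

\maketitle

\section{Introduction}

The Calder\'on reproducing formula recovers a function from its continuous wavelet transform. Computation requires a discrete version of it, that is, an expansion
\begin{equation}\label{expansion}
f=\sum_{\lambda}\langle f,\psi_\lambda\rangle\,\tilde\psi_\lambda
\end{equation}
in which both families come from finitely many generators by affine changes of variables. The most convenient case is that of a tight frame, where $\tilde\psi_\lambda$ is a fixed multiple of $\psi_\lambda$. A basic question is how well localized the generators of such an expansion can be.

For orthonormal wavelets the answer is classical. Compact support is compatible with any finite order of smoothness \cite{Dau}. Infinite smoothness excludes exponential decay \cite{Bat,Dau}, but it allows the decay $e^{-|x|^{1/\rho}}$ for every $\rho>1$ \cite{DzH}. Starting from this barrier, Pilipovi\'c, Raki\'c, Teofanov and Vindas \cite{PRTV} developed the continuous wavelet transform and its reproducing formula for wavelets in the Gelfand-Shilov spaces $\mathcal S^{\rho_1}_{\rho_2}$ with $\rho_2>1$. In this article we show that the same threshold governs redundant discrete expansions, and that for shearlets it appears even without any smoothness.

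Shearlets \cite{GKL,KLa} are the directional counterpart of wavelets and a standard tool for representing edges in images. Band-limited tight shearlet frames are well known \cite{GKL,GL}. Compactly supported shearlet frames were constructed by Kittipoom, Kutyniok and Lim \cite{KKL}, and they give almost optimally sparse approximations of cartoon-like images \cite{KL1}. These frames are not tight, and they come with no dual of the same form. Whether a compactly supported shearlet frame can be tight, or can have a compactly supported shearlet dual, has to our knowledge been open since they were introduced; see \cite{KLa,KLL,KL2} for the context.

Earlier work points in both directions. Grohs \cite{Gr} obtained compactly supported tight frames for the \emph{continuous} shearlet transform. Kutyniok and Lim \cite{KL2} found explicit duals for modified compactly supported systems, but those duals are not compactly supported shearlet systems. On the negative side, Houska \cite{Hou} ruled out well-behaved scaling functions for shearlet multiresolution analyses. This closes the usual route to a construction, but it does not decide the question.

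We answer both questions in the negative (Theorem \ref{th1}). No multiresolution structure is assumed, the number of generators and the sampling constants are arbitrary, and the generators may be discontinuous. We also extend the classical barrier for orthonormal wavelets to all tight wavelet frames with an integer dilation factor (Theorem \ref{th3}). Previously, finite smoothness was known for frames built from a compactly supported refinable function, and this motivated the non-stationary $C^\infty$ frames of Han and Shen \cite{HS}.

The proof for shearlets has three steps. First, we restrict \eqref{expansion} to a line. The sum over the shears produces the ramp filter of tomography, and we obtain a one-dimensional wavelet expansion of the Fourier multiplier $|\xi|$. Second, we show that the coarse scales of such an expansion form matrices of bounded rank, although there are infinitely many of these scales. Third, the fine scales depend analytically on the frequency. The rank bound can therefore be continued through $\xi=0$, where $|\xi|$ is not analytic, and this gives a contradiction.

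Some ingredients have well-known ancestors. The rank estimate is related to the dimension function arguments of Lemari\'e-Rieusset \cite{Lem} and Auscher \cite{Aus} for wavelet bases. The change of variables in Lemma \ref{lemU} is a form of the link between shearlets and the Radon transform \cite{BDDO}. The last step in the proof of Theorem \ref{th3} is the Taylor expansion argument of Battle \cite{Bat}.

Section \ref{Sec1} describes the systems and contains the rank estimate. The main results and their consequences for Gelfand-Shilov spaces are stated in Section \ref{Sec2}, and Section \ref{Sec3} is devoted to their proofs.

\subsection{Notation and notions}

The Fourier transform is normalized by $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. For a function on $\R^2$,
$$
f^\sharp(\xi,y)=\int_\R f(x_1,y)e^{-2\pi i x_1\xi}\,dx_1
$$
is its Fourier transform in the first variable. The inner product of $L^2$ is $\langle\cdot,\cdot\rangle$, and $u\cdot v=\sum u_\nu v_\nu$ for $u,v\in\C^M$. The symbol $\lesssim$ stands for an inequality up to a constant factor. A function has \emph{exponential decay} if it is $O(e^{-\varepsilon|x|})$ for some $\varepsilon>0$.

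A family $\{e_\lambda\}\subset L^2$ is \emph{Bessel} if $\sum|\langle f,e_\lambda\rangle|^2\lesssim\|f\|_2^2$. Two Bessel families with the same index set are \emph{dual frames} if
$$
\langle f,g\rangle=\sum_\lambda\langle f,e_\lambda\rangle\langle\tilde e_\lambda,g\rangle,\qquad f,g\in L^2 .
$$
A \emph{tight frame} is a Bessel family which is dual to a positive multiple of itself.

The Gelfand-Shilov space $\mathcal S^{\rho_1}_{\rho_2}(\R^n)$, $\rho_1,\rho_2>0$, consists of the smooth functions such that
$$
|\partial^\beta\varphi(x)|\lesssim h^{-|\beta|}\beta!^{\rho_1}e^{-h|x|^{1/\rho_2}}
$$
for some $h>0$, uniformly in $x$ and $\beta$. Its elements have exponential decay when $\rho_2\le1$. As in \cite{PRTV}, $(\mathcal S^{\rho_1}_{\rho_2})_0$ is the subspace of functions all of whose moments vanish.

\section{Shearlet systems and a rank estimate}\label{Sec1}

\subsection{Shearlet systems}

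Fix an integer $a\ge2$, a real number $b$ with $1<b<a$, and sampling constants $c_1,c_2>0$. The usual parabolic scalings are $(a,b)=(2,\sqrt2)$ and $(a,b)=(4,2)$. For $\psi\in L^2(\R^2)$, $j,k\in\Z$ and $m\in\Z^2$, put
$$
\psi_{j,k,m}(x)=(ab)^{j/2}\,\psi\big(a^jx_1+kb^jx_2-c_1m_1,\ b^jx_2-c_2m_2\big).
$$
If $Df(x)=(ab)^{1/2}f(ax_1,bx_2)$, then $D$ is unitary and $D^J\psi_{j,k,m}=\psi_{j+J,k,m}$.

\begin{definition}
Let $\Psi=(\psi^1,\dots,\psi^L)$ and $\Lambda\subset\Z^2$. We write
$$
\SH_\Lambda(\Psi)=\{\psi^l_{j,k,m}:\ 1\le l\le L,\ (j,k)\in\Lambda,\ m\in\Z^2\}.
$$
The \emph{full shearlet system} $\SH(\Psi)$ corresponds to $\Lambda=\Z^2$.

Let $\Lambda_0=\{(j,k):j\ge0,\ |k|\le K_j\}$, where $K_j\to\infty$ and $K_j\lesssim(a/b)^j$; the standard choice is $K_j=\lceil(a/b)^j\rceil$. Let $\iota(x_1,x_2)=(x_2,x_1)$. For finite tuples $\Phi,\Psi,\Theta$, the \emph{cone-adapted shearlet system} $\SH(\Phi,\Psi,\Theta)$ is
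$$
\{\varphi(\cdot-c_1m):\varphi\in\Phi,\ m\in\Z^2\}\ \cup\ \SH_{\Lambda_0}(\Psi)\ \cup\ \{e\circ\iota:e\in\SH_{\Lambda_0}(\Theta)\}.
$$
\end{definition}

We call $\Lambda$ \emph{exhausting} if, for each $k\in\Z$, we have $(j,k)\in\Lambda$ for all sufficiently large $j$. Both $\Z^2$ and $\Lambda_0$ are exhausting.

\begin{definition}
The class $\mathcal C$ consists of the measurable functions $\psi:\R^2\to\C$ with the following properties.
\begin{itemize}
\item[(i)] $\psi$ vanishes outside a strip $|x_2|\le R$.
\item[(ii)] $\psi$ has exponential decay.
\item[(iii)] For every $y\in\R$, the limit $\psi(x_1,y+)=\lim_{t\downarrow y}\psi(x_1,t)$ exists for almost every $x_1$.
\end{itemize}
\end{definition}

Every continuous function with compact support lies in $\mathcal C$. So does every bounded compactly supported function which is piecewise uniformly continuous on a finite polygonal partition, such as a spline or a function of Haar type.

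For $\psi\in\mathcal C$, the functions $\psi^\sharp(\cdot,y)$ are holomorphic and uniformly bounded in a fixed strip around the real axis. The same is true of the transforms $\psi^\sharp(\cdot,y+)$ of the limits in (iii). By dominated convergence,
\begin{equation}\label{onesided}
\psi^\sharp(s,t)\to\psi^\sharp(\xi,y+)\qquad\text{as } s\to\xi,\ t\downarrow y .
\end{equation}

The unitary map $f\mapsto c_1f(c_1\cdot)$ commutes with $D$ and with composition by $\iota$. It preserves $\mathcal C$ and replaces $(c_1,c_2)$ by $(1,c_2/c_1)$. \emph{From now on we therefore take $c_1=1$ and write $c_2=c$.}

\begin{lemma}\label{lemL}
Let $\rho$ have exponential decay, let $\Gamma\subset\R^2$ be a lattice, and put $\rho_\gamma(x)=|\det T|^{1/2}\rho(Tx-\gamma)$ for an invertible matrix $T$. Then, uniformly in $T$,
$$
\sum_{\gamma\in\Gamma}|\langle f,\rho_\gamma\rangle|^2\lesssim\min\big\{\|f\|_2^2,\ |\det T|\,\|f\|_1^2\big\}.
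$$
\end{lemma}

\begin{proof}
The function $\sum_\gamma|\rho(\cdot-\gamma)|$ is bounded. The first estimate follows from $|\langle f,\rho_\gamma\rangle|^2\le\|\rho\|_1\int|f(x)|^2|\rho(Tx-\gamma)|dx$, and the second from $\sum_\gamma|\langle f,\rho_\gamma\rangle|\lesssim|\det T|^{1/2}\|f\|_1$.
\end{proof}

The next lemma turns shears into modulations. Let $B=\diag(a,a/b)$, and for $z=(\xi,w)$ define
$$
Uf(z)=|\xi|^{-1/2}f^\sharp(\xi,w/\xi),\qquad
\psi_{[\nu]}(z)=|\xi|^{-1/2}\psi^\sharp(\xi,w/\xi-c\nu),\quad\nu\in\Z .
$$
The operator $U$ is unitary on $L^2(\R^2)$, and
\begin{equation}\label{scaled}
\psi_{[\nu]}(B^{-j}z)=a^{j/2}|\xi|^{-1/2}\,\psi^\sharp\big(a^{-j}\xi,\ b^jw/\xi-c\nu\big).
\end{equation}

\begin{lemma}\label{lemU}
Let $\psi,\tilde\psi\in L^2(\R^2)$, and let $Uf$ and $Ug$ be bounded and compactly supported. For all $j,\nu\in\Z$,
\begin{multline}\label{period}
\sum_{k,m_1\in\Z}\langle f,\psi_{j,k,(m_1,\nu)}\rangle\langle\tilde\psi_{j,k,(m_1,\nu)},g\rangle\\
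=\sum_{\alpha\in B^j\Z^2}\int Uf(z)\,\overline{Ug(z+\alpha)}\ \overline{\psi_{[\nu]}(B^{-j}z)}\ \tilde\psi_{[\nu]}(B^{-j}(z+\alpha))\,dz .
\end{multline}
\end{lemma}

\begin{proof}
We have
$$
(\psi_{j,k,m})^\sharp(\xi,y)=(b/a)^{j/2}e^{2\pi ia^{-j}\xi(kb^jy-m_1)}\psi^\sharp(a^{-j}\xi,b^jy-cm_2).
$$
Since $\det B=a^2/b$, this and \eqref{scaled} give
$$
U\psi_{j,k,m}(z)=(\det B)^{-j/2}e^{2\pi i(-m_1,k)\cdot B^{-j}z}\,\psi_{[m_2]}(B^{-j}z).
$$
Hence the numbers $\langle f,\psi_{j,k,(m_1,\nu)}\rangle$ are the Fourier coefficients of the $B^j\Z^2$-periodization of $Uf\cdot\overline{\psi_{[\nu]}(B^{-j}\cdot)}$. The same holds for $g$ and $\tilde\psi$, and \eqref{period} is Parseval's identity on $\R^2/B^j\Z^2$.
\end{proof}

\begin{lemma}\label{lemB}
Let $\psi\in\mathcal C$ and let $\Lambda$ be exhausting. If $\SH_\Lambda(\psi)$ is Bessel, then so is $\SH(\psi)$. Moreover, $\psi^\sharp(0,y)=0$ for almost every $y$, and for these $y$,
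\begin{equation}\label{vanish}
|\psi^\sharp(\xi,y)|\lesssim\min\{1,|\xi|\},\qquad\xi\in\R,
\end{equation}
with a constant independent of $y$.
\end{lemma}

\begin{proof}
We have $\langle f,\psi_{j,k,m}\rangle=\langle D^Jf,\psi_{j+J,k,m}\rangle$. For a finite set of indices and large $J$, all the pairs $(j+J,k)$ lie in $\Lambda$. This proves the first assertion.

Now use \eqref{period} with $j=\nu=0$, $\tilde\psi=\psi$, $g=f$, and $Uf$ supported in a set of diameter less than $1$. It shows that $\psi_{[0]}$ is essentially bounded, that is, $|\psi^\sharp(\xi,y)|^2\lesssim|\xi|$ almost everywhere. By continuity in $\xi$, we get $\psi^\sharp(0,y)=0$ for almost every $y$. Since $\psi^\sharp$ and $\partial_\xi\psi^\sharp$ are bounded, \eqref{vanish} follows.
\end{proof}

\subsection{The rank of the coarse scales}

The following estimate is used for both shearlets and wavelets. It requires no positivity.

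\begin{proposition}\label{propR}
Let $u_i,v_i:\R^n\to\C^M$, $i\ge1$, be measurable functions with $\sum_i(|u_i|^2+|v_i|^2)\in L^1_{loc}(\R^n)$, and put
$$
P(\xi,\eta)=\sum_{i\ge1:\ a^i(\xi-\eta)\in\Z^n}\overline{u_i(\xi)}\cdot v_i(\eta).
$$
Let $E\subset\Z^n$ be finite and $\Omega=E+[0,1)^n$. Assume that, for each $\alpha\notin\Z^n$, we have $P(\xi,\xi+\alpha)=0$ for almost every $\xi\in\Omega\cap(\Omega-\alpha)$. Then the matrices $P_E(\xi)=(P(\xi+p,\xi+q))_{p,q\in E}$ satisfy
$$
\int_{[0,1)^n}\rank P_E(\xi)\,d\xi\le\frac{M}{a^n-1}.
$$
\end{proposition}

\begin{proof}
Let $N_\varepsilon(T)$ be the number of singular values of a matrix $T$ which exceed $\varepsilon>0$, and let $\|T\|_{\rm tr}$ be the trace norm. By Weyl's inequality for singular values,
\begin{equation}\label{weyl}
N_\varepsilon(S+T)\le\rank S+\varepsilon^{-1}\|T\|_{\rm tr}.
\end{equation}

Fix $J\ge1$ and put $\Delta=a^{-J}\{0,\dots,a^J-1\}^n$. For $\xi\in[0,a^{-J})^n$, consider the finite set $X=\xi+\Delta+E\subset\Omega$. By hypothesis, for almost every $\xi$ the matrix $(P(x,x'))_{x,x'\in X}$ is the direct sum of the blocks $P_E(\xi+\delta)$, $\delta\in\Delta$.

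The same matrix equals $\sum_{i\ge1}T_i$, where $T_i(x,x')=\overline{u_i(x)}\cdot v_i(x')$ if $x-x'\in a^{-i}\Z^n$, and $T_i(x,x')=0$ otherwise. For $i\le J$, the set $X$ meets $a^{n(J-i)}$ cosets of $a^{-i}\Z^n$. Each coset gives a block of rank at most $M$, so $\rank T_i\le Ma^{n(J-i)}$. For $i>J$ there is only one coset, and
$$
\|T_i\|_{\rm tr}\le\frac12\sum_{x\in X}\big(|u_i(x)|^2+|v_i(x)|^2\big).
$$
Thus \eqref{weyl} yields
$$
\sum_{\delta\in\Delta}N_\varepsilon(P_E(\xi+\delta))\le\frac{Ma^{nJ}}{a^n-1}+\frac1{2\varepsilon}\sum_{x\in X}\sum_{i>J}\big(|u_i(x)|^2+|v_i(x)|^2\big).
$$
Integrating over $\xi\in[0,a^{-J})^n$, we obtain
$$
\int_{[0,1)^n}N_\varepsilon(P_E(\xi))\,d\xi\le\frac M{a^n-1}+\frac1{2\varepsilon}\int_\Omega\sum_{i>J}\big(|u_i|^2+|v_i|^2\big).
$$
Let $J\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\section{Discrete reproducing formulas}\label{Sec2}

\subsection{Non-existence theorems}

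Our main result is the following.

\begin{theorem}\label{th1}
Let $\Phi,\Psi,\Theta$ and $\tilde\Phi,\tilde\Psi,\tilde\Theta$ be finite tuples of functions in $\mathcal C$.
\begin{itemize}
\item[a)] The full systems $\SH(\Psi)$ and $\SH(\tilde\Psi)$ are not dual frames of $L^2(\R^2)$.
\item[b)] The cone-adapted systems $\SH(\Phi,\Psi,\Theta)$ and $\SH(\tilde\Phi,\tilde\Psi,\tilde\Theta)$ are not dual frames of $L^2(\R^2)$.
\end{itemize}
In particular, no shearlet system of either kind with continuous compactly supported generators is a tight frame.
\end{theorem}

Tight band-limited systems are usually obtained by modifying the elements along the diagonals where the two cones meet \cite{GL}. The obstruction in Theorem \ref{th1} does not come from these diagonals. It is present in the interior of each cone, as the next statement shows. Call a family $\mathcal Y\subset L^2(\R^2)$ \emph{negligible} if
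$$
\lim_{J\to\infty}\sum_{y\in\mathcal Y}|\langle D^Jf,y\rangle|^2=0\qquad\text{for every }f\in C_c^\infty(\R^2).
$$
This means that $\mathcal Y$ carries no energy at high frequencies near the $\xi_1$-axis.

\begin{theorem}\label{th2}
Let $\Psi,\tilde\Psi\in\mathcal C^L$ and let $\Lambda$ be exhausting. Let $\mathcal Y$ and $\tilde{\mathcal Y}$ be any two families in $L^2(\R^2)$ with the same index set, and let $\mathcal Y$ be negligible. Then $\SH_\Lambda(\Psi)\cup\mathcal Y$ and $\SH_\Lambda(\tilde\Psi)\cup\tilde{\mathcal Y}$ are not dual frames.
\end{theorem}

For wavelets, compact support is possible, and the obstruction concerns smoothness. We assume decay of only one generator.

\begin{theorem}\label{th3}
Let $\psi^1,\dots,\psi^L\in L^2(\R^n)$ generate a tight frame
$$
\{a^{nj/2}\psi^l(a^j\cdot-m):\ 1\le l\le L,\ j\in\Z,\ m\in\Z^n\}
$$
of $L^2(\R^n)$. If $\psi^1$ has exponential decay and $\psi^1\in C^\infty(\R^n)$, then $\psi^1=0$.
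\end{theorem}

\subsection{Frames in Gelfand-Shilov spaces}

The exponential decay in these theorems cannot be replaced by any slower Gelfand-Shilov decay. The examples are of the ``painless'' type introduced in \cite{DGM}.

\begin{example}\label{ex}
Let $\rho_1,\rho_2>1$ and $\delta=\min\{1/2,1/(2c)\}$. Choose an even function $h\ge0$ of Gevrey order $\rho_2$ which is positive exactly for $\delta/a^2<|\xi|<\delta$. Choose $g_0\ge0$ of Gevrey order $\rho_1$ which is positive exactly on $(-c,c)$. The functions
$$
h_1=h\Big(\sum_{j\in\Z}h(a^j\cdot)^2\Big)^{-1/2},\qquad g=g_0\Big(\sum_{\nu\in\Z}g_0(\cdot-c\nu)^2\Big)^{-1/2}
$$
have the same supports and Gevrey orders as $h$ and $g_0$. Define $\psi$ by
$$
\psi^\sharp(\xi,y)=|\xi|^{1/2}h_1(\xi)g(y).
$$
Then $\psi\in(\mathcal S^{\rho_1}_{\rho_2})_0(\R^2)$, and $\psi$ vanishes for $|x_2|\ge c$.

We have $\psi_{[\nu]}(\xi,w)=h_1(\xi)g(w/\xi-c\nu)$. By the choice of $\delta$, two distinct points at which this function is non-zero never differ by an element of $\Z^2$. So only $\alpha=0$ contributes to \eqref{period}. Since $\sum_{j,\nu}|\psi_{[\nu]}(B^{-j}z)|^2=1$ for $\xi\ne0$, the system $\SH(\psi)$ is a tight frame.

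Similarly, the function with Fourier transform $h_1(|\xi|)$, $\xi\in\R^n$, generates a tight wavelet frame. It belongs to $(\mathcal S^{\rho}_{\rho_2})_0(\R^n)$ for every $\rho>0$.
\end{example}

Theorems \ref{th1} and \ref{th3}, together with Example \ref{ex}, give the exact thresholds.

\begin{corollary}
\begin{itemize}
\item[a)] Let $\rho_1>1$. There is a pair of dual full shearlet frames whose generators lie in $\mathcal S^{\rho_1}_{\rho_2}(\R^2)$ and are supported in a strip $|x_2|\le R$ if and only if $\rho_2>1$. In that case there is such a tight frame with one generator.
\item[b)] Let $\rho_1>0$. There is a tight wavelet frame with finitely many generators in $\mathcal S^{\rho_1}_{\rho_2}(\R^n)$ if and only if $\rho_2>1$.
\end{itemize}
\end{corollary}

\begin{remark}
The shearlet results are planar. For three-dimensional shearlets, the restriction to a line produces the analytic multiplier $\xi^2$ instead of $|\xi|$, and our argument gives no conclusion. We also leave open the case of exponentially decaying shearlets which are not supported in a strip, of $L^2$ generators without the one-sided limits (iii), and of systems whose generators change with $j$ and $k$.
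\end{remark}

\section{Proofs of main results}\label{Sec3}

\subsection{Restriction to a line}

We write $\delta_{\xi,\eta}=1$ if $\xi=\eta$, and $\delta_{\xi,\eta}=0$ otherwise.

\begin{proposition}\label{propA}
Let $\Psi,\tilde\Psi\in\mathcal C^L$, and assume that $\SH(\Psi)$ and $\SH(\tilde\Psi)$ are dual frames. Then there are $M\ge1$ and functions $F,G:\R\to\C^M$ which extend to bounded holomorphic functions in a strip around $\R$, vanish at $0$, and satisfy
\begin{equation}\label{axis}
\sum_{j\in\Z:\ a^{-j}(\xi-\eta)\in\Z}a^j\,\overline{F(a^{-j}\xi)}\cdot G(a^{-j}\eta)=|\xi|\,\delta_{\xi,\eta}\qquad\text{whenever }\xi\eta>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let all generators vanish for $|x_2|>R$. Define
$$
F(\xi)=\big((\psi^l)^\sharp(\xi,-c\nu+)\big)_{l,\nu},\qquad
G(\xi)=\big((\tilde\psi^l)^\sharp(\xi,-c\nu+)\big)_{l,\nu},
$$
where $1\le l\le L$ and $|\nu|\le R/c+1$. These functions are bounded and holomorphic in a strip. They vanish at $0$ by Lemma \ref{lemB} and \eqref{onesided}.

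Fix $\xi,\eta$ with the same sign $\sigma\in\{1,-1\}$. Implicit constants may depend on $\xi$ and $\eta$, but not on $j$ or $J$. For $J\ge0$, let $Q_J=\sigma B^{-J}(0,1)^2$, a rectangle of area $|Q_J|=(b/a^2)^J$. Define unit vectors $f_J,g_J$ by
$$
Uf_J=|Q_J|^{-1/2}\mathbf 1_{(\xi,0)+Q_J},\qquad Ug_J=|Q_J|^{-1/2}\mathbf 1_{(\eta,0)+Q_J}.
$$
Every point $(s,w)\in(\xi,0)+Q_J$ satisfies
\begin{equation}\label{box}
|\xi|\le|s|\le|\xi|+1,\qquad 0<w/s\le(b/a)^J/|\xi| ,
\end{equation}
and likewise for $\eta$. Put
$$
I_{j,J}=\sum_{l,k,m}\langle f_J,\psi^l_{j,k,m}\rangle\langle\tilde\psi^l_{j,k,m},g_J\rangle .
$$
By duality, for all large $J$,
\begin{equation}\label{sumI}
\sum_{j\in\Z}I_{j,J}=\langle f_J,g_J\rangle=\delta_{\xi,\eta}.
\end{equation}

We first compute the limit of $I_{j,J}$ for fixed $j$. When $J$ is large, the only $\alpha$ that can contribute to \eqref{period} is $(\eta-\xi,0)$. It belongs to $B^j\Z^2$ exactly when $a^{-j}(\xi-\eta)\in\Z$. If this fails, then $I_{j,J}=0$ for large $J$. If it holds, then by \eqref{scaled}, $I_{j,J}$ is the mean over $(s,w)\in(\xi,0)+Q_J$ of
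$$
\frac{a^j}{|ss'|^{1/2}}\sum_{l,\nu}\overline{(\psi^l)^\sharp(a^{-j}s,\,b^jw/s-c\nu)}\ (\tilde\psi^l)^\sharp(a^{-j}s',\,b^jw/s'-c\nu),
$$
where $s'=s+\eta-\xi$. By \eqref{box}, both $w/s$ and $w/s'$ tend to $0$ from above. So \eqref{onesided} gives
\begin{equation}\label{limI}
\lim_{J\to\infty}I_{j,J}=|\xi\eta|^{-1/2}\,a^j\,\overline{F(a^{-j}\xi)}\cdot G(a^{-j}\eta).
\end{equation}

To pass to the limit in \eqref{sumI}, we show that, for each $\psi=\psi^l$,
\begin{equation}\label{dom}
e_{j,J}:=\sum_{k,m}|\langle f_J,\psi_{j,k,m}\rangle|^2\lesssim b^{-|j|}.
\end{equation}
Let $n_{j,J}$ be the largest number of points that a coset of $B^j\Z^2$ can have in $Q_J$. By \eqref{period}, the Cauchy-Schwarz inequality and \eqref{scaled},
$$
e_{j,J}\le\frac{n_{j,J}}{|Q_J|}\int_{(\xi,0)+Q_J}\frac{a^j}{|s|}\sum_\nu\big|\psi^\sharp(a^{-j}s,\,b^jw/s-c\nu)\big|^2\,ds\,dw .
$$
At each point, the sum over $\nu$ has a bounded number of non-zero terms.

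If $j\ge-J$, then $n_{j,J}=1$. Hence \eqref{vanish} and \eqref{box} give
$$
e_{j,J}\lesssim a^j\min\{1,a^{-2j}\}=a^{-|j|}\le b^{-|j|}.
$$
If $j<-J$, then $n_{j,J}\le4(a^2/b)^{-j-J}$, so $n_{j,J}/|Q_J|\le4(a^2/b)^{-j}$. Substitute $w=sy$. By \eqref{box} and Plancherel's theorem in the first variable, the integral is at most
$$
a^j\int_0^{(b/a)^J/|\xi|}\sum_\nu\int_\R|\psi^\sharp(a^{-j}s,\,b^jy-c\nu)|^2\,ds\,dy\lesssim a^{2j}.
$$
Thus $e_{j,J}\lesssim(a^2/b)^{-j}a^{2j}=b^{-|j|}$, and \eqref{dom} is proved.

The same bound holds for $g_J$ and $\tilde\psi^l$, so $|I_{j,J}|\lesssim b^{-|j|}$. Dominated convergence in \eqref{sumI}, together with \eqref{limI}, yields \eqref{axis}.
\end{proof}

\subsection{Proof of Theorem \ref{th1} a)}

Assume that the systems are dual frames, and let $F,G,M$ be as in Proposition \ref{propA}. We split the left side of \eqref{axis} into its coarse and fine parts,
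\begin{align*}
P(\xi,\eta)&=\sum_{i\ge1:\ a^i(\xi-\eta)\in\Z}a^{-i}\,\overline{F(a^i\xi)}\cdot G(a^i\eta),\\
H(\xi,\eta)&=\sum_{j\ge0:\ a^{-j}(\xi-\eta)\in\Z}a^j\,\overline{F(a^{-j}\xi)}\cdot G(a^{-j}\eta).
\end{align*}
Let $N=2M+1$, and for $t\in\R$ consider the $N\times N$ matrices
$$
\mathbf H(t)=\big(H(t+p,t+q)\big)_{p,q=0}^{N-1},\qquad\mathbf D(t)=\diag(t,t+1,\dots,t+N-1).
$$

The entries of $\mathbf H$ are real analytic on all of $\R$. Indeed, the off-diagonal entries are finite sums of analytic functions. The diagonal entries are translates of
$$
\sum_{j\ge0}a^j\,\overline{F(a^{-j}\bar t)}\cdot G(a^{-j}t).
$$
Since $F(0)=G(0)=0$, the terms of this series are $O(a^{-j})$, locally uniformly for $t$ in a strip around $\R$. So its sum is holomorphic there.

Since $a$ is an integer, $H(\xi,\eta)=0$ when $\xi-\eta\notin\Z$. By \eqref{axis}, $P(\xi,\eta)=0$ when $\xi\eta>0$ and $\xi-\eta\notin\Z$. Hence Proposition \ref{propR} applies, with $n=1$, $u_i=a^{-i/2}F(a^i\cdot)$ and $v_i=a^{-i/2}G(a^i\cdot)$, to each of the sets
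$$
E_+=\{0,\dots,N-1\},\qquad E_-=\{-N,\dots,-1\}.
$$
It follows that each of $P_{E_+}(\xi)$ and $P_{E_-}(\xi)$ has rank at most $M$ on a subset of $(0,1)$ of positive measure. On the other hand, \eqref{axis} shows that for $0<\xi<1$,
$$
P_{E_+}(\xi)=\mathbf D(\xi)-\mathbf H(\xi),\qquad P_{E_-}(\xi)=-\mathbf D(\xi-N)-\mathbf H(\xi-N).
$$
So all minors of order $M+1$ of $\mathbf D-\mathbf H$ vanish on a set of positive measure, and the same is true for $\mathbf D+\mathbf H$. These minors are real analytic on $\R$, and therefore vanish identically. Consequently
$$
2\,\mathbf D(1)=\big(\mathbf D(1)-\mathbf H(1)\big)+\big(\mathbf D(1)+\mathbf H(1)\big)
$$
has rank at most $2M$. But $\mathbf D(1)=\diag(1,\dots,N)$ has rank $2M+1$. This contradiction proves part a). \qed

\subsection{Proof of Theorem \ref{th2}}

Assume that the two families are dual frames. By Lemma \ref{lemB}, $\SH(\Psi)$ and $\SH(\tilde\Psi)$ are Bessel. Let $f,g\in C_c^\infty(\R^2)$. Applying the duality to $D^Jf$ and $D^Jg$, we get
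$$
\langle f,g\rangle=\sum_{(j+J,k)\in\Lambda}\ \sum_{l,m}\langle f,\psi^l_{j,k,m}\rangle\langle\tilde\psi^l_{j,k,m},g\rangle+\sum_{y\in\mathcal Y}\langle D^Jf,y\rangle\langle\tilde y,D^Jg\rangle .
$$
Let $J\to\infty$. The last sum tends to $0$, because $\mathcal Y$ is negligible and $\tilde{\mathcal Y}$ is Bessel. The first sum tends to the absolutely convergent sum over all $(j,k)\in\Z^2$, because $\Lambda$ is exhausting. By density, $\SH(\Psi)$ and $\SH(\tilde\Psi)$ are dual frames. This contradicts Theorem \ref{th1} a). \qed

\subsection{Proof of Theorem \ref{th1} b)}

We may assume that $\SH(\Phi,\Psi,\Theta)$ is Bessel. By Theorem \ref{th2}, it suffices to show that its parts generated by $\Phi$ and $\Theta$ are negligible. Let $f\in C_c^\infty(\R^2)$ and $f_J=D^Jf$. Then
$$
\|f_J\|_1^2\lesssim(ab)^{-J},\qquad\|\partial_2f_J\|_2^2\lesssim b^{2J}.
$$
The first estimate and Lemma \ref{lemL} show that the translates of each $\varphi\in\Phi$ are negligible.

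Let $\theta\in\Theta$. The family $\SH_{\Lambda_0}(\theta)$ is Bessel, so $\int\theta(x_1,y)dx_1=0$ for almost every $y$ by Lemma \ref{lemB}. Hence $\rho(x_1,y)=\int_{-\infty}^{x_1}\theta(t,y)dt$ agrees almost everywhere with a function of exponential decay. Since $\theta_{j,k,m}=a^{-j}\partial_1(\rho_{j,k,m})$,
$$
\langle f_J,\theta_{j,k,m}\circ\iota\rangle=-a^{-j}\langle\partial_2f_J,\rho_{j,k,m}\circ\iota\rangle .
$$
We apply the $L^1$ estimate of Lemma \ref{lemL} to $\theta$, and the $L^2$ estimate to $\rho$. There are $O((a/b)^j)$ shears at level $j\geq0$, so
$$
\sum_{|k|\le K_j}\sum_m|\langle f_J,\theta_{j,k,m}\circ\iota\rangle|^2\lesssim\min\big\{a^{2j}(ab)^{-J},\ (ab)^{-j}b^{2J}\big\}.
$$
As $a\ne b$, we have $4\log a\log b<(\log ab)^2$. We can thus choose $\kappa$ with
$$
\frac{2\log b}{\log ab}<\kappa<\frac{\log ab}{2\log a}.
$$
Use the first bound for $j\le\kappa J$ and the second for $j>\kappa J$. The sum over all $j\ge0$ is then
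$$
O\big(a^{2\kappa J}(ab)^{-J}+(ab)^{-\kappa J}b^{2J}\big),
$$
which tends to $0$ as $J\to\infty$. \qed

\subsection{Proof of Theorem \ref{th3}}

We use the following part of the characterization of tight wavelet frames \cite{Bow,RS}: for every $q\in\Z^n\setminus a\Z^n$,
\begin{equation}\label{tq}
\sum_{l=1}^L\sum_{j\ge0}\overline{\hat\psi^l(a^j\xi)}\,\hat\psi^l(a^j(\xi+q))=0\qquad\text{for almost every }\xi .
\end{equation}
Let $u_i=v_i=(\hat\psi^l(a^i\cdot))_{l=1}^L$. Then $\sum_{i\ge1}|u_i|^2\in L^1(\R^n)$. If $\alpha\notin\Z^n$ and the sum defining $P(\xi,\xi+\alpha)$ is not empty, then $\alpha=a^{-i_0}q$ with $i_0\ge1$ and $q\in\Z^n\setminus a\Z^n$. In that case $P(\xi,\xi+\alpha)$ is the left side of \eqref{tq} at the point $a^{i_0}\xi$. So Proposition \ref{propR} applies, with $M=L$, to every finite set $E\subset\Z^n$.

Suppose that $\psi=\psi^1$ is non-zero, smooth, and of exponential decay. Put $\varphi_i=a^{-ni}\psi(a^{-i}\cdot)$, $i\ge1$, so that $\hat\varphi_i=\hat\psi(a^i\cdot)$ is real analytic. For $f\in L^2(\R^n)$, let $\tau f(\xi)=(\hat f(\xi+p))_{p\in\Z^n}$; this sequence lies in $\ell^2(\Z^n)$ for almost every $\xi$.

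The matrix $P_E(\xi)$ is a sum of positive semidefinite matrices of rank at most one. Its rank is therefore at least the dimension of the span of the vectors $(\hat\varphi_i(\xi+p))_{p\in E}$, $i\ge1$. If a minor $\det(\hat\varphi_{i_s}(\xi+p_t))_{s,t=1}^r$ is not identically zero, then it is non-zero almost everywhere, and Proposition \ref{propR} gives $r\le L/(a^n-1)$. Choose such a minor with $r$ maximal. Then, for almost every $\xi$, the vectors $\tau\varphi_{i_1}(\xi),\dots,\tau\varphi_{i_r}(\xi)$ form a basis of
$$
V(\xi)=\operatorname{span}\{\tau\varphi_i(\xi):i\ge1\}.
$$

We now construct a well-localized function orthogonal to all integer translates of all the $\varphi_i$. Since $V(\xi)$ is finite-dimensional, the functions $f$ with $\tau f(\xi)\in V(\xi)$ almost everywhere form a proper closed subspace of $L^2(\R^n)$. Choose $h\in C_c^\infty(\R^n)$ outside it. Write
$$
[f,g](\xi)=\langle\tau f(\xi),\tau g(\xi)\rangle_{\ell^2}=\sum_{m\in\Z^n}\langle f,g(\cdot-m)\rangle e^{-2\pi im\cdot\xi}.
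$$
Let $\hat\chi$ be the determinant of the $(r+1)\times(r+1)$ matrix with rows
$$
\big([f,\varphi_{i_1}],\ \dots,\ [f,\varphi_{i_r}],\ \hat f\,\big),\qquad f=\varphi_{i_1},\dots,\varphi_{i_r},h .
$$
All the brackets have exponentially decaying Fourier coefficients. Expanding along the last column, we see that $\chi$ has exponential decay. Moreover, $\tau\chi(\xi)$ is the component of $\tau h(\xi)$ orthogonal to $V(\xi)$, multiplied by the non-zero Gram determinant of the basis of $V(\xi)$. Hence $\chi\ne0$ and $[\varphi_i,\chi]=0$ for all $i\ge1$. This means that
\begin{equation}\label{orth}
\int\psi(x+a^{-i}y)\,\overline{\chi(y)}\,dy=0,\qquad i\ge1,\ x\in a^{-i}\Z^n .
\end{equation}

As $\hat\chi$ is analytic and non-zero, some moment $\mu_\beta=\int y^\beta\overline{\chi(y)}dy$ is non-zero. Let $d$ be the least order of such a moment, and put $p(\partial)=\sum_{|\beta|=d}\mu_\beta\partial^\beta/\beta!$. Fix $x\in\bigcup_ia^{-i}\Z^n$. The remainder in the Taylor expansion of $\psi(x+v)$ of order $d$ is $o(|v|^d)$ as $v\to0$. It is also $O(|v|^d)$ on all of $\R^n$, because $\psi$ is bounded. Multiply \eqref{orth} by $a^{id}$ and let $i\to\infty$. Dominated convergence gives $p(\partial)\psi(x)=0$.

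Such points $x$ are dense, so $p(\partial)\psi=0$ on $\R^n$. Taking Fourier transforms, we conclude that $\psi=0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Aus} P. Auscher, \emph{Solution of two problems on wavelets}, J. Geom. Anal. 5 (1995), 181--236.

\bibitem{BDDO} F. Bartolucci, F. De Mari, E. De Vito, F. Odone, \emph{The Radon transform intertwines wavelets and shearlets}, Appl. Comput. Harmon. Anal. 47 (2019), 822--847.

\bibitem{Bat} G. Battle, \emph{Phase space localization theorem for ondelettes}, J. Math. Phys. 30 (1989), 2195--2196.

\bibitem{Bow} M. Bownik, \emph{A characterization of affine dual frames in $L^2(\R^n)$}, Appl. Comput. Harmon. Anal. 8 (2000), 203--221.

\bibitem{Dau} I. Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, Philadelphia, 1992.

\bibitem{DGM} I. Daubechies, A. Grossmann, Y. Meyer, \emph{Painless nonorthogonal expansions}, J. Math. Phys. 27 (1986), 1271--1283.

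\bibitem{DzH} J. Dziuba\'nski, E. Hern\'andez, \emph{Band-limited wavelets with subexponential decay}, Canad. Math. Bull. 41 (1998), 398--403.

\bibitem{Gr} P. Grohs, \emph{Continuous shearlet tight frames}, J. Fourier Anal. Appl. 17 (2011), 506--518.

\bibitem{GKL} K. Guo, G. Kutyniok, D. Labate, \emph{Sparse multidimensional representations using anisotropic dilation and shear operators}, in: Wavelets and Splines (Athens, GA, 2005), Nashboro Press, 2006, 189--201.

\bibitem{GL} K. Guo, D. Labate, \emph{The construction of smooth Parseval frames of shearlets}, Math. Model. Nat. Phenom. 8 (2013), 82--105.

\bibitem{HS} B. Han, Z. Shen, \emph{Compactly supported symmetric $C^\infty$ wavelets with spectral approximation order}, SIAM J. Math. Anal. 40 (2008), 905--938.

\bibitem{Hou} R. Houska, \emph{The nonexistence of shearlet scaling functions}, Appl. Comput. Harmon. Anal. 32 (2012), 28--44.

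\bibitem{KKL} P. Kittipoom, G. Kutyniok, W.-Q Lim, \emph{Construction of compactly supported shearlet frames}, Constr. Approx. 35 (2012), 21--72.

\bibitem{KLa} G. Kutyniok, D. Labate (eds.), \emph{Shearlets: Multiscale Analysis for Multivariate Data}, Birkh\"auser, 2012.

\bibitem{KLL} G. Kutyniok, J. Lemvig, W.-Q Lim, \emph{Compactly supported shearlets}, in: Approximation Theory XIII (San Antonio, 2010), Springer, 2012, 163--186.

\bibitem{KL1} G. Kutyniok, W.-Q Lim, \emph{Compactly supported shearlets are optimally sparse}, J. Approx. Theory 163 (2011), 1564--1589.

\bibitem{KL2} G. Kutyniok, W.-Q Lim, \emph{Dualizable shearlet frames and sparse approximation}, Constr. Approx. 44 (2016), 53--86.

\bibitem{Lem} P. G. Lemari\'e-Rieusset, \emph{Projecteurs invariants, matrices de dilatation, ondelettes et analyses multi-r\'esolutions}, Rev. Mat. Iberoamericana 10 (1994), 283--347.

\bibitem{PRTV} S. Pilipovi\'c, D. Raki\'c, N. Teofanov, J. Vindas, \emph{The wavelet transforms in Gelfand-Shilov spaces}, Collect. Math. 67 (2016), 443--460; arXiv:1405.0111.

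\bibitem{RS} A. Ron, Z. Shen, \emph{Affine systems in $L_2(\R^d)$: the analysis of the analysis operator}, J. Funct. Anal. 148 (1997), 408--447.

\end{thebibliography}

\end{document}
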